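\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\def\vf{\varphi}
\def\ve{\varepsilon}
\def\half{\frac{1}{2}}
\def\bs{\boldsymbol}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\la{\langle}
\def\ra{\rangle}
\def\cD{{\cal D}}
\def\cP{{\cal P}}
\def\cC{{\cal C}}
\def\cE{{\cal E}}
\def\HR{H_{\rm R}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\re}{Re}
\begin{document}
\title{Gauging non-Hermitian Hamiltonians\\ beyond perturbation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A quasi-Hermitian system is coupled to the electromagnetic field by the substitution $P\to P-eA(X)$, where $X$ and $P$ are built from the metric. For the imaginary cubic oscillator this prescription has been available only as a formal series, and no bounded metric with a bounded inverse exists. We carry it out rigorously for every value of the cubic coupling. The main tool is an inequality, valid when the Hermitian part of $H$ is positive, which bounds the dipole strength of each level independently of the metric. For the cubic oscillator we prove that the $CPT$ metric exists and is unique, that $X$ and $P$ are infinitesimally bounded relative to $H$, and that the gauged evolution is unitary. The transition matrix elements are given by a convergent formula, to which the formal series is asymptotic. Up to scale, the $CPT$ metric is the only one whose equivalent Hermitian Hamiltonian conserves parity.\\

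\noindent PACS numbers: 03.65.Ca, 03.65.Db, 11.30.Er, 02.30.Tb
\end{abstract}

\section{Introduction}

Bender and Boettcher\cite{BB} discovered that a large class of $PT$-symmetric Hamiltonians have real spectra. A probabilistic interpretation needs in addition a positive metric $\eta=e^{-Q}$ with $H^\dag\eta=\eta H$ \cite{SGH}, the best known choice being the $CPT$ metric of Ref.~\cite{BBJ}. Its square root $\rho$ supplies an equivalent Hermitian Hamiltonian\cite{AM-h} and the observables of position and momentum,
\be\label{sim}
h=\rho H\rho^{-1},\qquad X=\rho^{-1}x\rho,\qquad P=\rho^{-1}p\rho .
\ee
Jones\cite{Jones} showed that the local phase of a charged state must be a function of $X$, and hence that minimal substitution reads $P\to P-eA(X)$. He found that two metrics for the Swanson model give different transition rates. He also described, to first order in $g$, how rates would be calculated for
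\be\label{cubic}
H=\half(p^2+x^2)+igx^3 ,
\ee
using the formal series for $Q$ and $h$ of Refs.~\cite{BBJ-ix3,h-ix3}.

Later work put the meaning of this second example in doubt. Siegl and Krej\v{c}i\v{r}\'{\i}k\cite{SK} proved that the imaginary cubic oscillator has no bounded metric with a bounded inverse, and Henry\cite{Henry} that the norms of its spectral projections grow exponentially. The eigenfunctions of (\ref{cubic}) are complete, but are not a Schauder basis\cite{Novak}. Unbounded metrics, and with them some self-adjoint $h$, can still be obtained abstractly\cite{AM-unb,BagK}. Those constructions leave two questions open.

The first is whether the $CPT$ metric is among them. Bender and Kuzhel\cite{BenK} showed that the $\cC$ operator exists and is unique if the eigenfunctions are a Schauder basis, but that mere completeness allows infinitely many, and for (\ref{cubic}) infinitely many formal solutions are known\cite{BKl}. Bagarello and Kuzhel\cite{BagK} conjectured that unbroken $PT$ symmetry makes the eigenfunctions a sequence ``of the first type'', meaning that $e^{-Q/2}$ maps them to an orthonormal basis for some self-adjoint $Q$ that is odd under parity. The examples of this kind in Refs.~\cite{BagK,KKS} have $Q$ given explicitly.

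The second question is specific to gauging. An abstract $\rho$ says nothing about the decay or smoothness of the eigenfunctions of $h$. It therefore does not tell us whether a single matrix element of $X$ or $P$ is finite, or whether $H-e\cE X$ is self-adjoint in a uniform field $\cE$.

This paper answers both questions. In Section 3 we derive a general inequality, Eq.~(\ref{main}), and a convergent formula for the matrix elements, Eq.~(\ref{gram}). We then apply them to the two models of Ref.~\cite{Jones}. For (\ref{cubic}) we prove the conjecture of Bagarello and Kuzhel, with uniqueness, and construct the gauged dynamics for all $g>0$ and all field strengths.

Apart from Ref.~\cite{Jones}, the closest work on the coupling is that of Faria and Fring\cite{FF}, who used the interaction $X\cE(t)$ in the dipole approximation, and of Ghosh\cite{Ghosh}, who built models around a metric chosen in advance. Recently Du and Huang\cite{DH} compared transition weights in two metrics for the $-x^4$ potential. These treatments work with particular metrics, whereas the estimates below need no expression for $\eta$.

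\section{Brief review of the gauging procedure}

We set $\hbar=1$. Norms, adjoints and brackets refer to $L^2({\mathbb R}^d)$. Let $H$ have eigenfunctions $\psi_0,\psi_1,\dots$ with real eigenvalues $E_n$, and suppose that the space $\cD$ of their finite linear combinations is dense.

By a \emph{metric} we mean a positive, injective, self-adjoint operator $\eta$ such that $\cD\subset\dom\eta$, the $\psi_n$ are orthogonal with respect to $\eta$, and $\cD$ is a core for $\rho=\eta^{1/2}$. The last condition is automatic for bounded $\eta$, and also for the Friedrichs extensions used in Ref.~\cite{BagK}. Neither $\eta$ nor $\eta^{-1}$ is assumed bounded.

With the normalization $\la\psi_m|\eta\psi_n\ra=\delta_{mn}$, the vectors $\vf_n=\rho\psi_n$ are orthonormal. They are complete because $\rho\cD$ is dense in the range of $\rho$. So $h\vf_n=E_n\vf_n$ defines a self-adjoint operator. The physical Hilbert space is the completion of $\cD$ in the norm $\|\rho u\|$, and $\rho$ extends to a unitary map from it onto $L^2$. With this understanding of $\rho$, Eq.~(\ref{sim}) defines $H$, $X$ and $P$ as self-adjoint operators on the physical space.

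The prescription of Ref.~\cite{Jones} is to write $H=h(\bs X,\bs P)$ and replace $\bs P$ by $\bs P-e\bs A(\bs X,t)$. If a scalar potential $e\Phi(\bs X,t)$ is added, the Schr\"odinger equation is formally covariant under
\be\label{GT}
\psi\to e^{ie\alpha(\bs X,t)}\psi,\qquad \bs A\to\bs A+\nabla\alpha,\qquad \Phi\to\Phi-\partial_t\alpha .
\ee
For $h$ of standard form the dipole rates are
\be\label{rate}
w_{ij}\propto e^2\omega_{ij}^2\,|x_{ij}|^2,\qquad x_{ij}=\la\vf_i|x\vf_j\ra,\qquad \omega_{ij}=E_i-E_j ,
\ee
with $x$ the coordinate along the polarization.

\section{Quasi-Hermitian systems with unbounded metrics}

Suppose that the Hermitian part of $H$ is positive. Precisely, let there be a self-adjoint $\HR\ge0$ with
\be\label{accr}
\re\la u|Hu\ra=\|\HR^{1/2}u\|^2,\qquad u\in\cD .
\ee
For non-zero $u\in\cD$ define
\be
\kappa(u)=\frac{\|u\|\,\|\eta u\|}{\la u|\eta u\ra}\ge1,\qquad
F(\kappa)=\min\left\{\sqrt{2\kappa},\ 3(2+\ln\kappa)\right\}.
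\ee
We shall prove that \emph{for every metric the vector $\vf=\rho u$ lies in $\dom\HR^{1/2}$, and}
\be\label{main}
\|\HR^{1/2}\vf\|^2\le F(\kappa(u))\,\|\vf\|\,\|h\vf\| .
\ee

The vector $\eta\psi_n$ is orthogonal to all the other $\psi_m$, which by completeness fixes it up to a factor. So for a non-degenerate level $\kappa_n\equiv\kappa(\psi_n)$ does not depend on the metric. It is the norm of the eigenprojection $|\psi_n\ra\la\eta\psi_n|$. Thus (\ref{main}) contains the bound
\be\label{level}
\|\HR^{1/2}\vf_n\|^2\le b_n\equiv F(\kappa_n)E_n ,
\ee
whose right-hand side is determined by $H$ alone. The logarithm in $F$ will be essential, since it turns exponential growth of $\kappa_n$ into a power.

We first prove (\ref{main}) for matrices, with $H=e^{Q/2}he^{-Q/2}$ and $\HR=\half(H+H^\dag)\ge0$. In an orthonormal basis where $Q$ has diagonal entries $q_a$,
\be\label{cosh}
(\HR)_{ab}=h_{ab}\cosh\tfrac12(q_a-q_b).
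\ee
We remove the hyperbolic cosine by a Fourier integral, a device familiar from operator mean inequalities\cite{Kosaki}. For $0<\sigma\le\frac14$ the two Poisson kernels
\be
k(t)=\frac{2\cos\pi\sigma\,\cosh\pi t}{\cosh2\pi t+\cos2\pi\sigma},\qquad
\ell(t)=\frac{1}{4\sigma\cosh(\pi t/2\sigma)}
\ee
have the standard transforms
\be\label{FT}
\int_{-\infty}^\infty k(t)e^{iqt}dt=\frac{\cosh\sigma q}{\cosh(q/2)},\qquad
\int_{-\infty}^\infty \ell(t)e^{iqt}dt=\frac{1}{2\cosh\sigma q}.
\ee
In this range of $\sigma$ we have $\cosh(\pi t/2\sigma)\ge\cosh2\pi t$, and the denominator of $k$ is at most $2\cos^2\pi\sigma\,\cosh2\pi t$. Hence
\be\label{ratio}
\ell(t)\le\frac{\cos\pi\sigma}{4\sigma}\,k(t).
\ee

Now put $v(z)=\HR^{1/2}e^{zQ}\vf$. By the second transform,
\[
v(0)=\int\ell(t)\,[v(\sigma+it)+v(-\sigma+it)]\,dt .
\]
This is an average of total weight one, so convexity gives
\be\label{mean}
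\|v(0)\|^2\le\sum_\pm\int\ell(t)\,\|v(\pm\sigma+it)\|^2dt .
\ee
By the first transform and Eq.~(\ref{cosh}),
\begin{align}
\int k(t)\,\|v(\pm\sigma+it)\|^2dt
&=\sum_{a,b}\bar\vf_ah_{ab}\vf_b\,e^{\pm\sigma(q_a+q_b)}\cosh\sigma(q_a-q_b)\nonumber\\
&=\re\la e^{\pm2\sigma Q}\vf|h\vf\ra .\label{line}
\end{align}
Combining (\ref{ratio})--(\ref{line}), we obtain
\be\label{matrix}
\|\HR^{1/2}\vf\|^2\le\frac{\cos\pi\sigma}{2\sigma}\,\re\la\cosh(2\sigma Q)\vf|h\vf\ra .
\ee
Multiplying $\eta$ by a positive constant does not affect the claim (\ref{main}), so we may take $\|\eta u\|=\|u\|$. Then $\|e^{\pm Q/2}\vf\|^2=\kappa\|\vf\|^2$, and H\"older's inequality gives $\|e^{\pm2\sigma Q}\vf\|\le\kappa^{2\sigma}\|\vf\|$. The right-hand side of (\ref{matrix}) is therefore at most $(2\sigma)^{-1}\kappa^{2\sigma}\cos\pi\sigma\,\|\vf\|\|h\vf\|$. The choices $\sigma=\frac14$ and $\sigma=1/(4+2\ln\kappa)$ give the two entries of $F$.

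To pass to infinite dimensions, let $\Pi_N$ be the orthogonal projection onto $\cD_N={\rm span}\{\psi_0,\dots,\psi_{N-1}\}$. On $\cD_N$ define $\eta_N=\Pi_N\eta$ and $\rho_N=\eta_N^{1/2}$. Since $H$ maps $\cD_N$ into itself, its restriction is a matrix with metric $\eta_N$ that satisfies (\ref{accr}). For $u\in\cD_N$ we have $\|\rho_Nu\|=\|\rho u\|$ and $\|\eta_Nu\|\le\|\eta u\|$. The matrix inequality thus gives, uniformly in $N$,
\be\label{unif}
\|\HR^{1/2}\rho_Nu\|^2\le F(\kappa(u))\,\|\rho u\|\,\|\rho Hu\| .
\ee

It remains to show that $\rho_Nu\to\rho u$. We use
\be
\rho_Nu=\frac1\pi\int_0^\infty(\eta_N+\lambda)^{-1}\eta_Nu\,\frac{d\lambda}{\sqrt\lambda},
\ee
and the same formula for $\rho u$. The vector $(\eta_N+\lambda)^{-1}\eta_Nu$ is the projection of $(\eta+\lambda)^{-1}\eta u$ onto $\cD_N$ in the inner product $\la\rho\,\cdot|\rho\,\cdot\ra+\lambda\la\cdot|\cdot\ra$. It converges to that vector because $\cD$ is a core for $\rho$. Its norm is at most $\min(\|u\|,\|\eta u\|/\lambda)$, so dominated convergence applies. As the closed form $\|\HR^{1/2}\cdot\|^2$ is lower semicontinuous, (\ref{unif}) implies (\ref{main}).

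The argument also tells us how to calculate. Let $G_N$ be the $N\times N$ Gram matrix $\la\psi_k|\psi_l\ra$. It is the matrix of $\eta_N^{-1}$ in the orthonormal basis $\rho_N\psi_k$, so that
\[
\rho_N\psi_j=\sum_l\psi_l\,(G_N^{-1/2})_{lj}.
\]
This is L\"owdin's symmetric orthogonalization\cite{Lowdin}. Let ${\cal O}$ be self-adjoint and bounded relative to $\HR^{1/2}$. By (\ref{unif}) the sequence ${\cal O}\rho_N\psi_j$ is bounded, so it converges weakly to ${\cal O}\vf_j$, while $\rho_N\psi_i\to\vf_i$ in norm. \emph{The matrix elements are therefore finite, and equal to}
\be\label{gram}
\la\vf_i|{\cal O}\vf_j\ra=\lim_{N\to\infty}\sum_{k,l<N}(G_N^{-1/2})_{ik}\,\la\psi_k|{\cal O}\psi_l\ra\,(G_N^{-1/2})_{lj}.
\ee
Only ordinary integrals of the eigenfunctions of $H$ appear. For a non-degenerate spectrum the metric enters solely through their normalization. In both models below ${\cal O}$ may be $x$ or $p$.

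\subsection{The Swanson model}

The three-dimensional Swanson Hamiltonian\cite{Swanson} considered in Ref.~\cite{Jones} is
\be
H=\HR+\frac i2\,\omega\ve\,\{x_r,p_r\},\qquad \HR=\frac{\bs p^2}{2m_1}+\half m_2\omega^2\bs x^2,
\ee
where $m_2=(1-\ve^2)m_1$ and $|\ve|<1$. Its eigenfunctions are polynomials times a Gaussian, and are complete. For two members of the known one-parameter family of metrics\cite{MGH}, Jones found $h$ to be an oscillator of mass $\mu=m_1$ or $\mu=m_2$.

For a general metric $h$ need not be local, but we can still define $\mu$ through the total dipole strength of the ground state:
\be
\sum_{j\ne0}|\la\vf_j|\bs x\vf_0\ra|^2=\frac{3}{2\mu\omega}.
\ee
The left-hand side is the variance of $\bs x$, so the uncertainty principle gives $\|\bs p\vf_0\|^2\ge\frac32\mu\omega$. The ground states of $H$ and $H^\dag$ are proportional to $\exp[-\half(1\mp\ve)m_1\omega\bs x^2]$, whence $\kappa_0=(1-\ve^2)^{-3/4}$. With $E_0=\frac32\omega$, Eq.~(\ref{level}) gives, \emph{for every metric},
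\be
\frac{\mu}{m_1}+\frac{m_2}{\mu}\le2\sqrt2\,(1-\ve^2)^{-3/8}.
\ee
So although $H$ does not determine $\mu$, it confines it to a compact interval of positive values.

\subsection{The imaginary cubic oscillator}

We take the Hamiltonian (\ref{cubic}), with $g>0$, on $\dom p^2\cap\dom x^3$. Here $\HR=\half(p^2+x^2)$ and $H^\dag=\cP H\cP$, where $\cP$ is parity. Four published results will be used.

\begin{itemize}
\item[(a)] $H$ is closed with compact resolvent, is an analytic family for $g>0$, and tends to $\HR$ in the norm resolvent sense as $g\to0$. Its eigenvalues $E_0<E_1<\dots$ are positive and algebraically simple, and are the continuations of $n+\half$ \cite{CGM,GM}.
\item[(b)] As $n\to\infty$, $E_n=\lambda_n+c_1\lambda_n^{2/3}+c_2\lambda_n^{1/3}+o(\lambda_n^{1/6})$, where $\lambda_n=c_0(n+\half)^{6/5}$ and $c_0>0$. This is Theorem 2 of Ref.~\cite{Shin}, after rescaling $x$.
\item[(c)] If $K$ is injective and of trace class, and $K+K^\dag\ge0$, then its generalized eigenvectors span a dense subspace. This is Lidskii's completeness theorem (Ref.~\cite{GK}, Sec.~V.2).
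\item[(d)] If $K$ is of trace class, with singular values $s_j$ and eigenvalues $z_j$, then $\|(1-\lambda K)^{-1}\|\le\prod_j(1+|\lambda|s_j)\big/\prod_j|1-\lambda z_j|$ (Ref.~\cite{GK}, Sec.~V.5).
\end{itemize}

Since $\lambda_{n+1}-\lambda_n$ is of order $\lambda_n^{1/6}$, (a) and (b) show that all the gaps $E_{n+1}-E_n$ exceed some $\delta>0$. From now on $K=H^{-1}$. The operator $(p^2+|x|^3)K$ is bounded, by the closed graph theorem, and the eigenvalues of $p^2+|x|^3$ grow like $j^{6/5}$. Thus $s_j=O(j^{-6/5})$. So (c) applies and, as in Ref.~\cite{SK}, the $\psi_n$ are complete.

The $\psi_n$ are orthogonal in the indefinite product $[u,v]=\la u|\cP v\ra$, and completeness forbids $[\psi_n,\psi_n]=0$. By continuity from $g=0$ its sign is $(-1)^n$. We normalize so that
\be\label{norm}
[\psi_n,\psi_n]=(-1)^n,\qquad\chi_n\equiv(-1)^n\cP\psi_n,\qquad\la\chi_m|\psi_n\ra=\delta_{mn}.
\ee
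Then $\|\psi_n\|^2=\|\chi_n\|^2=\kappa_n$.

Whatever the metric, the dipole strength $d_n=\sum_{j\ne n}|x_{jn}|^2$ is the variance of $x$ in $\vf_n$. Equation (\ref{level}) and the uncertainty principle bound it on both sides:
\be\label{twosided}
d_n+\frac1{4d_n}\le2b_n .
\ee

\subsubsection*{(i)\ \ The $CPT$ metric}

Define $\eta_0$ on $\cD$ by $\eta_0\psi_n=\chi_n$. It is symmetric and positive by (\ref{norm}). We show that \emph{$\eta_0$ is essentially self-adjoint, and its closure is the unique metric satisfying $\cP\eta\cP=\eta^{-1}$.}

Let $L_+$ and $L_-$ be the closed spans of the $\psi_n$ with $n$ even and $n$ odd respectively, so that $\pm[f,f]\ge0$ on $L_\pm$. The idea is to apply (c) inside an invariant subspace, as in the theory of spectral synthesis\cite{Markus}. The closed subspace
\[
M=\{f:\ [f,\psi_n]=0\ \mbox{for all even }n\}
\]
is invariant under $K$, because $[Kf,\psi_n]=[f,K\psi_n]$. The restriction of $K$ to $M$ inherits all the hypotheses of (c), so $M$ is spanned by the generalized eigenvectors that it contains. By (a) and (\ref{norm}) these are the multiples of the $\psi_n$ with $n$ odd. Hence $M=L_-$. In the same way, if $[f,\psi_n]=0$ for all odd $n$ then $f\in L_+$.

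As in the treatment of bases in Ref.~\cite{BagK}, it suffices to show that $\eta_0+1$ has dense range. Suppose that $f$ is orthogonal to every
\[
(\eta_0+1)\psi_n=\psi_n+(-1)^n\cP\psi_n .
\]
The even part $f_+$ of $f$ then has $[f_+,\psi_n]=\la f_+|\psi_n\ra=0$ for all even $n$. So $f_+\in L_-$, and
\be
\|f_+\|^2=[f_+,f_+]\le0 .
\ee
Likewise the odd part lies in $L_+$, and $\|f_-\|^2=-[f_-,f_-]\le0$. Thus $f=0$.

The closure $\eta$ is therefore self-adjoint. It is injective, because its range contains the complete set $\chi_n$. Being a core for $\eta$, $\cD$ is also a core for $\rho$, so $\eta$ is a metric. The self-adjoint operators $\cP\eta\cP$ and $\eta^{-1}$ both send $\chi_n$ to $\psi_n$. They thus agree on $\eta\cD$, which is a core for $\eta^{-1}$, and are equal.

It follows that $Q=-\ln\eta$ anticommutes with $\cP$, which is the conjecture of Ref.~\cite{BagK} for this Hamiltonian. The operator $\cC=e^Q\cP=\cP\eta$ satisfies $\cC\psi_n=(-1)^n\psi_n$, and $\cC^2=1$ on its domain.

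For uniqueness, let $\eta'$ be any positive, injective, self-adjoint operator whose domain contains $\cD$ and which makes the $\psi_n$ orthogonal. Then
\be\label{weights}
\eta'\psi_n=\nu_n\chi_n,\qquad\nu_n>0 .
\ee
If $\cP\eta'\cP=\eta'^{-1}$, applying both sides to $\chi_n$ gives $\nu_n=1/\nu_n$. So $\eta'$ extends $\eta_0$, and $\eta'=\eta$. In particular, the additional formal solutions of Ref.~\cite{BKl} cannot define a different operator with these properties. Below, $\eta$ denotes the $CPT$ metric.

\subsubsection*{(ii)\ \ The observables $X$ and $P$}

We need the growth of $\kappa_n$. Henry\cite{Henry} found it precisely for $ix^3+i\alpha x$, but for (\ref{cubic}) a rough estimate is enough. Multiply the inequality in (d) by $|1-\lambda/E_n|$ and let $\lambda\to E_n$, to get
\be
\kappa_n\le\prod_j(1+E_ns_j)\Big/\prod_{j\ne n}|1-E_n/E_j| .
\ee
The logarithm of the numerator is $O(E_n^{5/6})$. In the denominator there are $O(E_n^{5/6})$ factors with $E_j\le2E_n$, each at least $\delta/(2E_n)$. Each of the others is at least $\exp(-2E_n/E_j)$, and the sum of $1/E_j$ over them is $O(E_n^{-1/6})$. Writing $c$ for constants that may depend on $g$, we conclude that
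\be\label{kappa}
\ln\kappa_n\le c\,E_n^{5/6}\ln(2+E_n).
\ee

If $u$ is a combination of levels with $E_n\le L$, the Cauchy--Schwarz inequality gives $\kappa(u)\le\sum_{E_n\le L}\kappa_n$. For $\vf=\rho u$, Eqs.~(\ref{main}) and (\ref{kappa}) then yield
\be\label{block}
\|\HR^{1/2}\vf\|^2\le c\,L^{11/6}\ln(2+L)\,\|\vf\|^2 .
\ee
Split a general $\vf\in\rho\cD$ into parts $\vf^{(k)}$ with $2^{k-1}\le E_n<2^k$, where $k\ge0$ since $E_0\ge\half$. By (\ref{block}),
\[
\|\HR^{1/2}\vf\|\le c\sum_k2^{11k/12}(k+1)^{1/2}\|\vf^{(k)}\| .
\]
A further use of Cauchy--Schwarz shows that \emph{for every $\gamma>11/12$}
\be\label{relative}
\|x\vf\|^2+\|p\vf\|^2\le c_\gamma\|h^\gamma\vf\|^2 .
\ee
This extends by closure to all of $\dom h^\gamma$.

The point is that $\gamma$ can be taken less than 1. Thus \emph{$X$ and $P$ are defined on the whole domain of $H$ in the physical space, and have relative bound zero with respect to $H$.} By the Kato--Rellich theorem, $H-e\cE X$ is self-adjoint on that domain for every real $\cE$. It is also bounded below, with compact resolvent, and it is an analytic family in $\cE$. The Stark series of each level therefore has a non-zero radius of convergence.

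\subsubsection*{(iii)\ \ The gauged dynamics}

Let $A(x,t)$ and $\Phi(x,t)$ be real and smooth. We assume that $A$, $\partial_x\Phi$ and their time derivatives are bounded uniformly in $x$ on finite time intervals. This allows uniform fields, but no dipole approximation is made.

With $\Lambda=\int_0^xA(\xi,t)\,d\xi$, conjugation by $e^{ie\Lambda(X,t)}$ fixes $X$ and sends $P$ to $P-eA(X,t)$. So we define
\be\label{HA}
H_{A,\Phi}(t)=e^{ie\Lambda(X,t)}\,H\,e^{-ie\Lambda(X,t)}+e\Phi(X,t).
\ee
On any polynomial $h(X,P)$ this is exactly Jones's substitution. Under (\ref{GT}), $\Lambda$ changes by $\alpha(x,t)-\alpha(0,t)$, so the Schr\"odinger equation is covariant. We claim that \emph{$H_{A,\Phi}(t)$ is self-adjoint and generates a unique unitary evolution, for all $g>0$ and all $e$.}

Self-adjointness, on $e^{ie\Lambda}\dom H$, follows from (\ref{relative}) because $\Phi$ grows at most linearly. Putting $\rho\psi=e^{ie\Lambda}\vf$, and discarding an overall phase due to $\Phi(0,t)$, turns the Schr\"odinger equation into
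\be\label{length}
i\dot\vf=[h+eW(x,t)]\vf,\qquad W=-\int_0^x\cE(\xi,t)\,d\xi ,
\ee
where $\cE=-\partial_x\Phi-\partial_tA$ is the electric field. Since $W$ and its time derivatives are $O(|x|)$, Eq.~(\ref{relative}) shows that $h+eW$ is self-adjoint on the fixed domain $\dom h$, and is strongly continuously differentiable in $t$ there. These are the hypotheses of Kato's theorem\cite{Kato}, which gives a unique unitary propagator $U(t)$ preserving $\dom h$.

We can also control the error of the first-order amplitude. Consider a pulse whose potentials vanish outside $0<t<T$, and let $I(t)=\int_0^t\sup_x|\cE|\,dt'$. The amplitude $S_{ji}=e^{iE_jT}\la\vf_j|U(T)\vf_i\ra$ obeys
\[
S_{ji}=\delta_{ji}-ie\int_0^Te^{iE_jt}\la W\vf_j|U(t)\vf_i\ra\,dt .
\]
Duhamel's formula gives $\|U(t)\vf_i-e^{-iE_it}\vf_i\|\le|e|I(t)\|x\vf_i\|$, and $\|x\vf_n\|^2\le2b_n$ by (\ref{level}). Hence
\be\label{born}
\left|S_{ji}-\delta_{ji}+ie\int_0^Te^{i\omega_{ji}t}\la\vf_j|W\vf_i\ra\,dt\right|\le e^2I(T)^2\sqrt{b_ib_j}\,.
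\ee
For $A=A(t)$ and $\Phi=0$ the first-order amplitude is $-e\,\omega_{ji}x_{ji}\int e^{i\omega_{ji}t}A\,dt$. So Eq.~(\ref{rate}) holds exactly in $g$, although $h$ is not of standard form. The $x_{ij}$ are given by (\ref{gram}), with the normalization (\ref{norm}).

\subsubsection*{(iv)\ \ The parity selection rule}

From $\cP\rho\cP=\rho^{-1}$ we have
\be
\cP\vf_n=(-1)^n\rho^{-1}\chi_n=(-1)^n\vf_n .
\ee
So $h$ conserves parity, and $x_{ij}=0$ whenever $i-j$ is even. Conversely, \emph{any metric whose Hermitian Hamiltonian conserves parity is a multiple of the $CPT$ metric.}

To see this, write such a metric $\eta'$ as in (\ref{weights}). The eigenfunctions $\vf_n'=\nu_n^{-1/2}\rho'\psi_n$ are non-degenerate, so they have definite parities $\tau_n=\pm1$. The two matrices
\begin{align*}
a_{mn}\equiv\la\vf'_m|\rho'^{-1}\vf'_n\ra&=\nu_n^{-1/2}\la\vf_m'|\psi_n\ra,\\
\la\vf'_m|\rho'\vf'_n\ra&=\nu_n^{1/2}\la\vf_m'|\chi_n\ra=(-1)^n\tau_m\nu_n\,a_{mn}
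\end{align*}
are both Hermitian. Taking moduli gives $(\nu_m-\nu_n)a_{mn}=0$.

Let $\Pi$ be the orthogonal projection onto the span of those $\vf'_m$ with $\nu_m=\nu_0$. Then each $\Pi\psi_n$ is either $\psi_n$ or zero, so $\Pi$ commutes with $K$, and hence with $K^\dag$. It therefore preserves $\dom p^2\cap\dom x^3$ and commutes there with $H-H^\dag=2igx^3$. That domain is a core for $x^3$, so $\Pi$ commutes with all bounded functions of $x$, and must be multiplication by the indicator function of a set. But $\Pi e^{-x^2}$ lies in $\dom p^2$, and so is continuous. As $\Pi\ne0$, this forces $\Pi=1$. All the $\nu_n$ are then equal, and $\eta'=\nu_0\eta$ by (i).

\subsubsection*{(v)\ \ Weak coupling}

Next we show that \emph{the formal perturbation series for each $x_{ij}$ is asymptotic to its exact value, to all orders as $g\to0$.}

Call a formal power series in $g$ admissible if its coefficients are finite combinations of oscillator states $|m\ra$. By (a), the resolvent of $H$ is uniformly bounded for small $g$ on a small circle about $n+\half$. Iterating the resolvent equation on $|n\ra$ and integrating round the circle shows that $\psi_n$ and $\chi_n$, with suitable phases, have admissible asymptotic expansions $\hat\psi_n$ and $\hat\chi_n$ in $L^2$. Both begin with $|n\ra$.

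The relations $\hat\eta\hat\psi_n=\hat\chi_n$ define a formal operator $\hat\eta=1+O(g)$ on admissible series. By the argument following (\ref{weights}), it is the only such operator with $H^\dag\hat\eta=\hat\eta H$ and $\cP\hat\eta\cP=\hat\eta^{-1}$. It is therefore the series of Ref.~\cite{BBJ-ix3}.

Fix an order $k$, and let $\simeq$ denote equality up to $O(g^{k+1})$ in $L^2$, formal series being truncated. To this order an admissible $\hat u$ is a finite combination of the $\hat\psi_m$ with coefficients polynomial in $g$. The same combination of the exact $\psi_m$ is a vector $u\in\cD$ with $u\simeq\hat u$ and $\eta u\simeq\hat\eta\hat u$. Choose such vectors $u_r$ for $(\hat\eta-1)^r\hat\psi_n$, with $u_0=\psi_n$. Then
\[
(\eta-1)u_r\simeq u_{r+1},\qquad u_{k+1}\simeq0 .
\]
Define $f_0(y)=\sqrt y$ and $f_{r+1}(y)=[f_r(y)-f_r(1)]/(y-1)$. These functions are analytic at $y=1$. Since $f_1=1/(1+\sqrt y)$, they are bounded on $[0,\infty)$ for all $r\ge1$. Hence $f_r(\eta)u_r\simeq f_r(1)u_r+f_{r+1}(\eta)u_{r+1}$, and by iteration
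\be
\vf_n=f_0(\eta)\psi_n\simeq\sum_{r=0}^k\binom{1/2}{r}(\hat\eta-1)^r\hat\psi_n\simeq\hat\eta^{1/2}\hat\psi_n .
\ee
If $\hat\vf_n$ denotes this truncated series, then
\[
x_{ij}-\la\hat\vf_i|x\hat\vf_j\ra=\la\vf_i-\hat\vf_i|x\vf_j\ra+\la x\hat\vf_i|\vf_j-\hat\vf_j\ra=O(g^{k+1}).
\]
Here we used $\|x\vf_j\|^2\le2b_j$, which stays bounded because $\kappa_j\to1$. This proves the assertion.

We may now use the known formal results\cite{BBJ-ix3,h-ix3}. One has $Q=gQ_1+O(g^3)$ with $Q_1=-\frac43p^3-2xpx$, and $h=\HR+g^2h_2+O(g^4)$ with
\be
h_2=\tfrac i4[x^3,Q_1]=\tfrac32x^4+3(x^2p^2)_{\rm W}-\tfrac12 ,
\ee
where W denotes Weyl ordering. The non-zero matrix elements are
\begin{align*}
\la n|h_2|n\ra&=\tfrac18(30n^2+30n+11),\\
\la n+2|h_2|n\ra&=\tfrac34(2n+3)\sqrt{(n+2)!/n!}\,,\\
\la n+4|h_2|n\ra&=-\tfrac38\sqrt{(n+4)!/n!}\,,
\end{align*}
and their transposes. First-order perturbation theory in $h_2$ gives
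\begin{align*}
|x_{n+1,n}|&=\sqrt{\tfrac12(n+1)}\,\left[1-\tfrac94(n+1)g^2\right]+O(g^4),\\
|x_{n+3,n}|&=\tfrac98g^2\sqrt{\tfrac12(n+3)!/n!}+O(g^4),
\end{align*}
together with $\omega_{n+1,n}=1+\frac{15}2(n+1)g^2+O(g^4)$. For fixed $n$ the exact rates therefore satisfy
\begin{align}
w_{n+1,n}&\propto\tfrac12e^2(n+1)\left[1+\tfrac{21}2(n+1)g^2+O(g^4)\right],\\
w_{n+3,n}&\propto\tfrac{729}{128}e^2(n+1)(n+2)(n+3)\,g^4\left[1+O(g^2)\right],
\end{align}
with the same factor of proportionality as in (\ref{rate}).

\subsubsection*{(vi)\ \ Magnetic fields}

To include a magnetic field, add to (\ref{cubic}) a transverse Hamiltonian $\half(p_y^2+p_z^2)+V(y,z)$, with $V\ge0$ locally bounded, and let $\eta$ act on $x$ alone. Let $\bs A$ be smooth and static, with $\nabla\times\bs A$ bounded, and put $\Lambda=\int_0^xA_x(\xi,y,z)\,d\xi$. In the Hermitian picture minimal substitution gives the energy form
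\be\label{form}
\|h^{1/2}e^{-ie\Lambda}f\|^2+\half\sum_{r=y,z}\|(p_r-eA_r)f\|^2+\|V^{1/2}f\|^2 .
\ee
As a sum of closed positive forms it is closed. What has to be checked is that its domain is dense.

Take $f=e^{ie\Lambda}\vf_n(x)\zeta(y,z)$ with $\zeta\in C_0^\infty$. Such functions span a dense set, and the first and last terms are finite on them. In the middle terms, removing the phase replaces $A_r$ by $A_r-\partial_r\Lambda$. The $x$-derivative of this function is, up to sign, a component of $\nabla\times\bs A$, so it is $O(1+|x|)$ on the support of $\zeta$. These terms are then finite by (\ref{level}).

So \emph{the form (\ref{form}) defines a self-adjoint Hamiltonian in every such field}, including a uniform one. Under $\bs A\to\bs A+\nabla\alpha$ the function $\Lambda$ changes by $\alpha-\alpha(0,y,z)$. Since $\alpha(0,y,z)$ commutes with $h$, the Hamiltonian is conjugated by $e^{ie\alpha}$, as gauge covariance requires.

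\section{Summary}

The gauging prescription of Ref.~\cite{Jones} needs neither a bounded similarity transformation nor an explicit metric. When the Hermitian part of $H$ is positive, it is controlled by $h$ with only a logarithmic loss in the condition number, Eq.~(\ref{main}). In the Swanson and cubic models the transition matrix elements are consequently finite for every metric, and can be obtained from the eigenfunctions of $H$ by Eq.~(\ref{gram}). The total dipole strength of a non-degenerate level can vary with the metric only between limits set by $H$.

For the imaginary cubic oscillator, at any $g>0$, the $CPT$ metric exists, is unique, and is singled out by parity conservation. With this metric the gauged theory is unitary and gauge covariant at any field strength, and the familiar formal series give the true asymptotic expansions of its rates.

We do not claim that the constants in $F$ or the exponent $11/12$ are optimal, and we have no rate of convergence for (\ref{gram}). The relative bound (\ref{relative}) has been proved only for the $CPT$ metric. Magnetic fields have been treated only when they are static and the cubic term involves a single coordinate.

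\end{document}
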